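# The Gowers–Hatami inverse theorem from one singular value decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gowers and Hatami proved that a bounded matrix-valued function on a finite group with large $U^2$ norm correlates with a unitary representation of comparable dimension. We give a one-page proof whose only tool is the singular value decomposition. It uses no Fourier transform, irreducible representations, positive definite functions or dilations. The proof keeps the original range of dimensions and improves the correlation from order $c^2m$ to order $c^{3/2}m$. We show that the exponent $3/2$ is optimal, which answers a question of Gowers and Hatami. Their stability theorem follows in a few lines, with a smaller constant.

## 1. Introduction

Throughout, $G$ is a finite group with identity $e$, and $\mathbb E$ denotes a uniform average. For matrices, $\langle A,B\rangle=\operatorname{tr}(AB^*)$, and $\|A\|_p$ is the unnormalized Schatten $p$-norm.

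A *contraction* is a matrix of operator norm at most $1$. An $n\times m$ matrix is *partial unitary* if all of its $\min(m,n)$ singular values equal $1$. For $f:G\to M_n(\mathbb C)$, put
$$
\|f\|_{U^2}^4=\mathbb E_{xy^{-1}zw^{-1}=e}\operatorname{tr}\big(f(x)f(y)^*f(z)f(w)^*\big).
$$
If the values of $f$ are contractions, this is at most $n$.

**Theorem 1.** *Let $0<c\le1$ and $\theta=c/(2-c)$. Suppose that the values of $f:G\to M_n(\mathbb C)$ are contractions and that $\|f\|_{U^2}^4\ge cn$. Then there are an integer $m\in[\theta n,\,n/\theta]$, a unitary representation $P:G\to U(m)$, and $n\times m$ partial unitary matrices $U,V$ such that*
$$
\operatorname{Re}\,\mathbb E_x\langle f(x),VP(x)U^*\rangle\ \ge\ \max\{\theta^{3/2}m,\ \theta n\}.
$$

### Previous results

The main theorem of Gowers and Hatami [GH, Theorem 5.6] has the same hypotheses and the same range for $m$. Its lower bound for the absolute value of the correlation is
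$$
\max\{c^2/4,\ \theta^8\}\,m .
$$
Since $c/2\le\theta\le1$, Theorem 1 implies their theorem for every $c$.

Their proof selects singular vectors from the matrix-valued Fourier transform of $f$, one irreducible representation at a time. The resulting matrices $U,V$ need not be contractions. They repair this using Schur orthogonality, a nuclear norm inequality and the Hahn–Banach theorem.

The simplest earlier proof I know is due to De Chiffre, Ozawa and Thom [DOT]. It applies Stinespring's dilation theorem to the autocorrelation of $f$, and then cuts the dilation down using an auxiliary averaged operator. It also covers amenable groups and von Neumann algebras, which I do not treat.

There are further proofs of the *stability* theorem for approximate representations, which Gowers and Hatami deduce from their inverse theorem. De la Salle [dlS] streamlines the argument of [DOT] for finite groups and obtains an averaged version with constant $13$. The very short proofs in [MNZ, §3.1] and [KMSW, §6] allow the dimension of the representation to grow with $|G|$. These stability results do not give the inverse theorem.

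### What is new

1. **A simpler proof of the inverse theorem at full strength** (Section 2). The matrices $U$ and $V$ are read directly from the singular vectors of convolution by $f$: evaluate each singular vector at $e$ and multiply by its singular value. With this weighting, $U$ and $V$ are contractions by the triangle inequality, and the correlation is exactly the sum of the cubes of the selected singular values. Section 5 compares this with the earlier proofs.
2. **The optimal exponent.** Gowers and Hatami ask for the correct power of $c$ in their theorem [GH, §8.4]. Theorem 1 and Proposition 3 show that it is $3/2$.
3. **A short deduction of stability** for $1\le p\le2$, with constant $1+8^{1/p}$ (Section 3). For $p=1$ this is $9$, in place of the $131$ stated in [GH].

Several ingredients are borrowed. Finding representations in the eigenspaces of a convolution operator goes back to Peter and Weyl [PW]. Singular values of convolution operators serve as a substitute for Fourier coefficients in [G] and [S]. The threshold $c/2$ and the final extreme point step come from [GH]. A spectral cutoff is also used in [DOT].

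## 2. Proof of Theorem 1

Let $H$ be the space of functions $u:G\to\mathbb C^n$, with inner product $\langle u,v\rangle=\mathbb E_x\langle u(x),v(x)\rangle$. Let $F:H\to H$ be convolution by $f$, so that
$$
(Fu)(x)=\mathbb E_y\,f(xy^{-1})u(y),\qquad (F^*u)(x)=\mathbb E_y\,f(yx^{-1})^*u(y).
$$
The values of $f$ are contractions and $\mathbb E_y|u(y)|\le\|u\|$. Hence
$$
|(Fu)(x)|\le\|u\|\quad\text{and}\quad|(F^*u)(x)|\le\|u\|\qquad(u\in H,\ x\in G).\tag{1}
$$

Take a singular value decomposition of $F$. This gives orthonormal bases $(u_i)$ and $(v_i)$ of $H$ and numbers $s_1\ge s_2\ge\dots\ge0$ with
$$
Fu_i=s_iv_i,\qquad F^*v_i=s_iu_i=|F|u_i,\qquad\text{where } |F|=(F^*F)^{1/2}.
$$
By (1), every $s_i\le1$. Since $F$ is the block matrix $\big(f(xy^{-1})/|G|\big)_{x,y}$, expanding traces gives
$$
\begin{aligned}
\sum_i s_i^2&=\operatorname{tr}(FF^*)=\mathbb E_x\|f(x)\|_2^2\le n,\\
\sum_i s_i^4&=\operatorname{tr}(FF^*FF^*)\\
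&=\mathbb E_{x,y,z,w}\operatorname{tr}\big(f(xy^{-1})f(zy^{-1})^*f(zw^{-1})f(xw^{-1})^*\big)=\|f\|_{U^2}^4\ge cn.
\end{aligned}
$$

**The dimension.** Let $m$ be the number of indices $i$ with $s_i^2\ge c/2$. Put
$$
S=\sum_{i\le m}s_i^2\le n,\qquad T=\sum_{i\le m}s_i^3\le m .
$$
The two trace bounds give $\sum_i s_i^2(s_i^2-c/2)\ge cn/2$. The terms with $i>m$ are at most $0$, so
$$
\frac{cn}2\le\sum_{i\le m}s_i^2\Big(s_i^2-\frac c2\Big).
$$
Each term on the right is at most $(1-c/2)s_i^3$, so $T\ge\theta n$. Each term is also at most $s_i^2-c/2$, so $cS/2\le cn/2\le S-cm/2$, which gives $S\ge\theta m$.

Thus $\theta n\le T\le m$ and $\theta m\le S\le n$, so $m\in[\theta n,n/\theta]$. By convexity, $T/m\ge(S/m)^{3/2}$. Therefore
$$
T\ge\max\{\theta^{3/2}m,\ \theta n\}.\tag{2}
$$

**The representation.** The right translations $(R_gu)(x)=u(xg)$ form a unitary representation of $G$ on $H$. They commute with $F$, because $(xg)(yg)^{-1}=xy^{-1}$, and hence also with $F^*$ and $|F|$. They therefore preserve
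$$
K=\operatorname{span}(u_1,\dots,u_m)\cong\mathbb C^m,
$$
which is a sum of eigenspaces of $|F|$. Let $P(g)$ be the restriction of $R_g$ to $K$, and define $U,V:K\to\mathbb C^n$ by
$$
Uu=(|F|u)(e),\qquad Vu=(Fu)(e).
$$
By (1), $V$ is a contraction. So is $U$, since $|F|\sum a_iu_i=F^*\sum a_iv_i$ and the two sums have the same norm.

As translations commute with $F$ and $|F|$, we have $VP(x)u_i=s_iv_i(x)$ and $UP(y)u_i=s_iu_i(y)$. Hence
$$
VP(xy^{-1})U^*=\big(VP(x)\big)\big(UP(y)\big)^*=\sum_{i\le m}s_i^2\,v_i(x)u_i(y)^* .
$$
Pairing with $f(xy^{-1})$ and averaging over $x$ and $y$ gives
$$
\mathbb E_x\langle f(x),VP(x)U^*\rangle=\sum_{i\le m}s_i^2\langle Fu_i,v_i\rangle=\sum_{i\le m}s_i^3=T.\tag{3}
$$

**Partial unitaries.** Fix $U$ and the singular vectors of $V$. The real part of the left side of (3) is then a linear function of the singular values of $V$, which lie in $[0,1]$. Replace each of them by $1$ if its coefficient is nonnegative, and by $-1$ otherwise. This makes $V$ partial unitary and does not decrease the real part. Then do the same for $U$. By (2), the theorem follows. ∎

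## 3. The stability theorem

From now on we use three standard properties of Schatten norms: the triangle inequality, the bound $\|XYZ\|_p\le\|Y\|_p$ for contractions $X,Z$, and the bound $|\operatorname{tr}Y|\le\|Y\|_1$. We also use the following rewriting of the definition of the $U^2$ norm:
$$
\|f\|_{U^2}^4=\mathbb E_x\|\tilde f(x)\|_2^2,\qquad\text{where }\ \tilde f(x)=\mathbb E_y\,f(xy)f(y)^*.\tag{4}
$$
For $n\times n$ matrices, write $\|X\|_p'=n^{-1/p}\|X\|_p$.

**Theorem 2.** *Let $1\le p\le2$ and $\varepsilon>0$, and suppose that $\delta=2^{2-p}\varepsilon^p<1/2$. Let $f:G\to U(n)$ satisfy $\|f(xy)-f(x)f(y)\|_p'\le\varepsilon$ for all $x,y\in G$. Then there are an integer $m\in[(1-2\delta)n,\ (1-2\delta)^{-1}n]$, a unitary representation $P:G\to U(m)$, and an $n\times m$ partial unitary matrix $W$ such that*
$$
\|f(x)-WP(x)W^*\|_p'\le(1+8^{1/p})\,\varepsilon\qquad\text{for every }x\in G.
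$$

This contains [GH, Theorem 6.12]. That theorem assumes $\varepsilon\le1/16$, has $4\varepsilon^p\ge2\delta$ in place of $2\delta$, and has the constant $1+2D_p+8^{1/p}$ with $D_p>11$.

*Proof.* The singular values of $f(xy)-f(x)f(y)$ are at most $2$, so $\|f(xy)-f(x)f(y)\|_2^2\le\delta n$. Since $\|\tilde f(x)-f(x)\|_2^2\ge0$ and $f$ takes unitary values,
$$
\|\tilde f(x)\|_2^2\ge2\operatorname{Re}\langle\tilde f(x),f(x)\rangle-n=n-\mathbb E_y\|f(xy)-f(x)f(y)\|_2^2\ge(1-\delta)n.
$$
By (4), Theorem 1 applies with $c=1-\delta$, for which $\theta\ge1-2\delta$. Take the $m,P,U,V$ that it provides, and put
$$
M=\mathbb E_y\,f(y)UP(y)^*.
$$
This is a contraction, and $\|M\|_1\ge\operatorname{Re}\langle M,V\rangle\ge(1-2\delta)n$. Substituting $xy$ for $y$ gives $MP(x)=\mathbb E_y f(xy)UP(y)^*$, so
$$
\|f(x)M-MP(x)\|_p\le\varepsilon n^{1/p}.\tag{5}
$$

Let $W$ be obtained from $M$ by replacing all its singular values by $1$, and let $A=(MM^*)^{1/2}$. Then $M=AW$ and $MW^*=A$. Since $0\le A\le I_n$ and $\operatorname{tr}A=\|M\|_1$,
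$$
\|I_n-A\|_p^p\le\operatorname{tr}(I_n-A)\le2\delta n.\tag{6}
$$
Finally,
$$
f(x)-WP(x)W^*=f(x)(I_n-A)+\big(f(x)M-MP(x)\big)W^*-(I_n-A)WP(x)W^*.
$$
By (5) and (6), the normalized $p$-norm of the right side is at most $\varepsilon+2(2\delta)^{1/p}=(1+8^{1/p})\varepsilon$. ∎

**The affine version** [GH, Theorem 6.9] follows in the same way. Suppose that $\delta<1$ and that $f:G\to U(n)$ satisfies
$$
\|f(x)f(y)^*f(z)f(w)^*-I_n\|_p'\le\varepsilon\qquad\text{whenever }xy^{-1}zw^{-1}=e.
$$
The quadruple $(x,e,y,xy)$ shows that $h(x)=f(x)f(e)^*$ satisfies $\|h(xy)-h(x)h(y)\|_p'\le\varepsilon$. For unitary $X$ we have $\operatorname{Re}\operatorname{tr}X=n-\frac12\|X-I_n\|_2^2$, so
$$
\|h\|_{U^2}^4=\|f\|_{U^2}^4\ge(1-\delta/2)n.
$$
Running the proof above for $h$ with $c=1-\delta/2$ gives $m\in[(1-\delta)n,(1-\delta)^{-1}n]$ and
$$
\|f(x)-WP(x)(f(e)^*W)^*\|_p'\le(1+4^{1/p})\varepsilon\qquad\text{for every }x\in G.
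$$

## 4. The exponent 3/2 is optimal

**Proposition 3.** *Let $n$ and $d$ be positive integers, and let $c=1/d$. There are a finite group $G$ and a function $f:G\to U(n)$ with $\|f\|_{U^2}^4=cn$ such that*
$$
|\mathbb E_x\langle f(x),VP(x)U^*\rangle|\le c^{3/2}m
$$
*for every $m$, every unitary representation $P:G\to U(m)$, and all $n\times m$ contractions $U,V$.*

*Proof.* Let $G$ be the Heisenberg group $(\mathbb Z/d\mathbb Z)^3$, with product
$$
(a,b,z)(a',b',z')=(a+a',\ b+b',\ z+z'+ab').
$$
Put $\omega=\exp(2\pi i/d)$ and $f(a,b,z)=\omega^zI_n$. Then $\tilde f(a,b,z)=\mathbb E_{b'}\,\omega^{z+ab'}I_n$, which equals $\omega^zI_n$ if $a=0$ and vanishes otherwise. By (4), $\|f\|_{U^2}^4=n/d$.

The correlation has absolute value $|\operatorname{tr}(VBU^*)|\le\|B\|_1$, where $B=\mathbb E_{a,b,z}\,\omega^{-z}P(a,b,z)$. Since $(a,b,z)=(0,b,0)(a,0,z)$,
$$
B=\mathbb E_b\,P(0,b,0)\,Q,\qquad\text{where }\ Q=\mathbb E_{a,z}\,\omega^{-z}P(a,0,z).
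$$
Here $Q$ is the orthogonal projection onto
$$
L=\{\xi\in\mathbb C^m:\ P(a,0,z)\xi=\omega^z\xi\ \text{ for all }a,z\}.
$$
The relation $(1,0,0)(0,b,0)=(0,b,0)(1,0,b)$ shows that the unitary $P(1,0,0)$ acts on $P(0,b,0)L$ as the scalar $\omega^b$. The $d$ subspaces $P(0,b,0)L$ are therefore mutually orthogonal.

It follows that $\dim L\le m/d$, and that $|B\xi|=d^{-1/2}|\xi|$ for $\xi\in L$. As $B$ vanishes on $L^\perp$,
$$
\|B\|_1=d^{-1/2}\dim L\le d^{-3/2}m.\qquad∎
$$

For general $c\in(0,1]$, take $d=\lfloor1/c\rfloor$, so that $c\le1/d\le2c$. The best possible coefficient of $m$ in the inverse theorem therefore lies between $(c/2)^{3/2}$ and $(2c)^{3/2}$, even for scalar functions.

For scalar functions on abelian groups, the classical argument gives $c^{1/2}$. Gowers and Hatami suspected both that the general case is different and that their exponent $2$ could be improved. Both suspicions are correct.

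## 5. Comparison with the earlier proofs

The difficulty in [GH] is to control the operator norms of $U$ and $V$ after assembling them from irreducible pieces. Section 2 never splits into irreducibles, and the pointwise bound (1) supplies that control. This removes their Fourier theory (their Section 3), the piecewise construction (their Section 4), and the orthogonality and duality arguments (their Section 5).

For a fair comparison with [DOT], specialize their argument to finite groups and matrices. It then has the following steps.

1. Show that the autocorrelation $\tilde f$ is positive definite.
2. Dilate it as $\tilde f(x)=X^*\pi(x)X$. For finite groups, steps 1 and 2 can be done together by an explicit construction, as in [dlS].
3. Construct a second map by averaging: $Y=\mathbb E_x\,\pi(x)^*Xf(x)$.
4. Construct an operator commuting with $\pi$ by averaging again: $D=\mathbb E_x\,\pi(x)XX^*\pi(x)^*$.
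5. Cut down by a spectral projection of $D$, and relate the resulting dimension and correlation back to $f$ through $X$, $Y$ and $D$.
6. Replace the contractions by partial isometries.

Section 2 keeps a cutoff and the last step, but needs none of the constructions in steps 1–4. The operator $F$ is the multiplication table of $f$, and it already commutes with translations. The hypothesis is a statement about its singular values, and $U$ and $V$ are evaluations at the identity. The correlation is computed exactly, in the single line (3).

Working directly with $F$ also accounts for the better exponent. The nonzero eigenvalues of $D$ are the numbers $s_i^2$. Before rounding, the maps $X$ and $Y$ give the correlation $\sum_{i\le m}s_i^4$, which yields bounds of order $cn$ and $c^2m$. The maps in Section 2 give $\sum_{i\le m}s_i^3$, and Proposition 3 shows that the resulting order $c^{3/2}m$ cannot be improved.
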